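# A short proof of the De Philippis–Pratelli theorem on Sobolev limits of planar diffeomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Philippis and Pratelli proved that, for $1\le p<\infty$, the weak and strong $W^{1,p}$ limits of diffeomorphisms of a square fixing its boundary are the same, and that they are characterised by a no-crossing condition. We give a short proof of the full theorem from textbook results. The approximating maps are bilinear interpolants of grid values, with straight segments replaced by the geodesics of a nonpositively curved metric on a punctured plane. Convexity of the distance gives derivative bounds with constant one. As a result, no Sobolev extension theorem, grid in the target, or case distinction on the rank of the derivative is needed.

## 1. Introduction

### 1.1. The theorem

Let $Q=[0,1]^2$ and $1\le p<\infty$. Let $\mathcal D$ be the set of $C^\infty$ diffeomorphisms of $Q$ that equal the identity on $\partial Q$.

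Following [DP], a map $Q\to Q$ satisfies the **no-crossing condition** if it agrees almost everywhere with a map $u:Q\to Q$ that has the following properties.

- **(N1)** $u=\mathrm{id}$ on $\partial Q$.
- **(N2)** $u$ is continuous at every point outside a set $S$ with $\mathcal H^1(S)=0$.
- **(N3)** Let $\Gamma\subset Q\setminus S$ be a finite union of injective Lipschitz curves. Suppose that no three of them meet, and that any two are disjoint or meet at a single point where their derivatives exist and are not parallel. Then $u|_\Gamma$ is a uniform limit of continuous injections $\psi:\Gamma\to Q$ with $\psi=\mathrm{id}$ on $\Gamma\cap\partial Q$.

**Theorem 1** (De Philippis–Pratelli [DP, Theorems A and B]). *For $u\in W^{1,p}(Q;Q)$ the following are equivalent:*

- *(a) $u$ is the strong $W^{1,p}$ limit of a sequence in $\mathcal D$;*
- *(b) $u$ is the weak $W^{1,p}$ limit of a sequence in $\mathcal D$;*
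- *(c) $u$ satisfies the no-crossing condition.*

*The strong closure of $\mathcal D$ equals its weak sequential closure. Moreover, the sequence $(u_j)$ in (a) can be chosen with the following properties.*

- *(i) If $p\le2$, there are compact sets $K_j$ with $\mathcal H^{2-p}_\infty(K_j)\le2^{-j}$ and $\|u_j-u\|_{L^\infty(Q\setminus K_j)}\le2^{-j}$. In particular, $u_j$ converges to the precise representative of $u$ outside the $\mathcal H^{2-p}$-null set $K=\bigcap_l\bigcup_{j\ge l}K_j$.*
- *(ii) If $u$ is continuous, as is always the case for $p\ge2$, then $\|u_j-u\|_{L^\infty(Q)}\le2^{-j}$.*

### 1.2. Previous work

Planar Sobolev homeomorphisms were approximated by diffeomorphisms by Iwaniec, Kovalev and Onninen [IKO] for $p>1$, and by Hencl and Pratelli [HP] for $p=1$. Iwaniec and Onninen treated continuous monotone maps for $p>1$ [IO1] and weak limits for $p\ge2$ [IO2]. For $p<2$, limits can be both discontinuous and non-injective.

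To my knowledge, the simplest existing proof of Theorem 1 is the original one. Its implication (c)⇒(a) has five parts:

1. A perturbed grid is chosen in the domain.
2. A second grid is chosen in the target, transversal to the image of the first. It is used to build an injective piecewise linear approximation on the first grid.
3. The cells are sorted into four classes, using Lebesgue points and the rank of $Du$.
4. The cells are filled using three Sobolev extension theorems. Two are imported from Hencl–Pratelli [HP], Radici [R] and Campbell [C1], and they are the technical core of those papers.
5. The result is smoothed by a theorem of Mora-Corral and Pratelli [MP].

The converse uses degree theory and the INV condition of Müller and Spector [MS].

The method has since been adapted to BV maps [CKR]. Building on Theorem 1, Campbell [C2] found further equivalent conditions. He also simplified the proof of the separate sufficient condition in [DP, Theorem C], which is not discussed here.

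### 1.3. What is new

The new ingredient is the following interpolation result. Together with a translation of the standard grid, it replaces parts 1–4 above, including the imported theorems.

Let $R$ be an axis-parallel square divided into square cells of side $r$. Let $G\supset\partial R$ be the union of their edges, and let $V$ be the set of interior vertices. Write $\operatorname{Homeo}(R)$ for the homeomorphisms of $R$ that fix $\partial R$ pointwise.

Call $w:\mathbb R^2\to\mathbb R^2$ a **positive map on $R$** if it is continuous, equals the identity outside $R$, and is affine with positive determinant on each triangle of a finite triangulation of $R$.

**Proposition 2.** *Let $f:G\to R$ be a uniform limit on $G$ of maps in $\operatorname{Homeo}(R)$. Suppose that $f(V)\subset\operatorname{int}R$, and that the path $f|_e$ has finite length $\ell(e)$ for every edge $e$. For a cell $C$ and $i=1,2$, put*
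$$L_i(C)=\max\{\ell(e)/r:\ e\text{ is an edge of }C\text{ parallel to the }x_i\text{-axis}\}.$$
*Then for every $\varepsilon>0$ there is a positive map $w$ on $R$ such that*
$$|w-f|<\varepsilon\ \text{ on }V,\qquad |\partial_iw|\le L_i(C)+\varepsilon\ \text{ a.e. in each cell }C.\tag{1}$$

Ordinary bilinear interpolation satisfies (1), but it may fold. To prevent folding, we open a tiny hole at each vertex and give the target a nonpositively curved metric in which the rims of the holes are geodesics. The corners of each quadrilateral then lie on the boundary of a convex region of the universal cover. This forces the geodesic interpolation to have positive Jacobian.

The coefficient of $L_i(C)$ in (1) is exactly one. Strong convergence therefore follows from strict convexity of the Euclidean disc, for all $p$ at once and whatever the rank of $Du$.

Several ideas have precedents. Shortest paths were used to fill cells in [HP]. Geodesic straightening in nonpositive curvature is classical; see Colin de Verdière [CdV] and Hass–Scott [HS]. Averaging over translated grids is a standard device. Lemma 4 is a special case of [MP], and Lemma 5 is a familiar strict convexity argument (compare [V]). The oscillation bound (5) is classical and is also used in [DP]. Everything we need of these is proved below.

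### 1.4. Results used

Besides basic Sobolev space theory, covering spaces and the Brouwer degree, we use the following textbook facts.

**Schoenflies theorem** [M]. A homeomorphism between planar Jordan curves extends to the closed discs they bound. We also use a standard consequence. If two closed topological discs lie in an open round disc $B$, then some homeomorphism of the plane, equal to the identity outside $B$, maps one onto the other.

**Hadamard surfaces** [dC, Chapters 5 and 7], [BH, Part II]. Let $X$ be a complete, simply connected Riemannian surface of curvature $K_X\le0$. Its exponential maps are diffeomorphisms. Any two points $x,y$ are therefore joined by a unique constant-speed geodesic $[x,y]_t$, $0\le t\le1$, which minimises length and is smooth in $(x,y,t)$. For constant-speed geodesics $\alpha,\beta$, the function $d(\alpha(t),\beta(t))$ is convex.

A complete geodesic of $X$ will be called a *line*. It divides $X$ into two half-planes, which are convex whether taken open or closed. Balls are convex, and a compact convex set with interior points is a closed topological disc.

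**A density estimate** [EG, §2.4.3]. If $g\in L^1_{\rm loc}(\mathbb R^2)$, then $r^{-1}\int_{B(x,r)}|g|\to0$ as $r\to0$, for $\mathcal H^1$-almost every $x$.

## 2. Geodesic quadrilaterals

**Lemma 3.** *Let $X$ be an oriented Hadamard surface, and let $\Phi:[0,1]^2\to X$ be an orientation-preserving topological embedding. Let $b_1,b_2,b_3,b_4$ be the images of $(0,0),(1,0),(1,1),(0,1)$. Suppose that each $b_j$ lies on a line $\Lambda_j$ that misses $\Phi((0,1)^2)$ and contains at most two of the four points. Put*
$$\alpha(s)=[b_1,b_2]_s,\qquad \beta(s)=[b_4,b_3]_s,\qquad q(s,t)=[\alpha(s),\beta(s)]_t.$$
*Then the smooth map $q$ has positive Jacobian on the closed square, and*
$$|\partial_sq|\le\max\{d(b_1,b_2),d(b_4,b_3)\},\qquad |\partial_tq|\le\max\{d(b_1,b_4),d(b_2,b_3)\}.$$

*Proof.* The function $|\partial_tq|=d(\alpha(s),\beta(s))$ is convex in $s$, and $d(q(s,t),q(s',t))$ is convex in $t$. Each is bounded by the larger of its endpoint values. This gives both inequalities.

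The disc $\Delta=\Phi([0,1]^2)$ lies in a closed half-plane bounded by $\Lambda_j$, for each $j$. It follows that no three of the four points are collinear. Indeed, if $b_j$ were the middle one, their common line could not cross $\Lambda_j$ at $b_j$. It would then equal $\Lambda_j$, contrary to the hypothesis.

Intersect these four half-planes with a closed ball containing $\Delta$. The result is a convex disc $\Delta'\supset\Delta$ with every $b_j$ on its boundary.

If one closed topological disc contains another, then three points common to both boundaries have the same cyclic order on both. To see this, join the three points to an interior point of the smaller disc by a tripod; both orders are the order of its legs.

Apply this observation to $\Delta\subset\Delta'$, and then to the geodesic triangle spanned by any three of the $b_j$, which also lies in $\Delta'$. It shows that every triangle $b_ib_jb_k$ with $i<j<k$ is oriented counterclockwise. Thus $b_3,b_4$ lie strictly to the left of the oriented line through $\alpha$, and by convexity so does all of $\beta$. Likewise, $\alpha$ lies strictly to the right of the oriented line through $\beta$.

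Fix $s$, and let $J(t)=\omega(\partial_sq,\partial_tq)$ be the Jacobian, where $\omega$ is the area form. The preceding paragraph gives $J(0)>0$ and $J(1)>0$. Since $\partial_sq$ is a Jacobi field along $q(s,\cdot)$,
$$J''=-K_X|\partial_tq|^2J.$$
On a maximal interval where $J<0$, the function $J$ would be concave with zero endpoint values, which is impossible. So $J\ge0$. Any zero of $J$ would now be a double zero, forcing $J\equiv0$. Hence $J>0$. ∎

## 3. Proof of Proposition 2

By scaling the domain and the target, we may assume $r=1$. Fix $0<\theta<\min\{\varepsilon,1/4\}$ such that
$$\frac{\ell(e)+\theta}{(1-\theta)(1-2\theta)}<\ell(e)+\frac\varepsilon2\qquad\text{for every edge }e.\tag{2}$$
Let $Y=f(V)$; different vertices may have the same image. Choose $0<\eta<\theta$ so that the closed discs $\overline B(y,\eta/\theta)$, $y\in Y$, are disjoint and lie in $\operatorname{int}R$. Choose $n$ so that, when each edge is cut into $n$ equal parts, the image of each part under $f$ has diameter less than $\eta/4$. Put $\delta=\eta/(48n)$.

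### Step 1. Open a round hole at each vertex

Take $h\in\operatorname{Homeo}(R)$ with $|h-f|<\delta$ on $G$. Choose $0<\rho<\delta$ so that the discs $\overline B(h(a),2\rho)$, $a\in V$, are disjoint. Note that
$$\overline B(h(a),2\rho)\subset B(f(a),\eta/2).\tag{3}$$
Choose $0<\kappa<\theta$ so that $|h(x)-h(x')|<\rho$ whenever $|x-x'|\le2\kappa$.

Replace each interior grid line by its two parallels at distance $\kappa$. The new lines cut $R$ into closed rectangles. Among these are the squares $O_a$ of side $2\kappa$ centred at the points $a\in V$, which we call *holes*. We call all the other rectangles *tiles*.

Every corner of a tile lies on a hole or on $\partial R$. The sides of tiles are of two kinds.

- A *short side* has length $2\kappa$ and lies on a hole or on $\partial R$.
- A *long side* $e'$ has length at least $1-2\kappa$ and runs alongside an edge $e$ of $G$. The natural affine bijection $e'\to e$ moves points by at most $2\kappa$.

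We have $h(O_a)\subset B(h(a),\rho)$. By the Schoenflies theorem, we can compose $h$ with homeomorphisms supported in the discs $\overline B(h(a),2\rho)$ to obtain $g\in\operatorname{Homeo}(R)$ with
$$g(O_a)=\overline B(h(a),\rho)\qquad(a\in V).$$
Since $|g-h|<4\delta$, corresponding points $x'\in e'$ and $x\in e$ satisfy
$$|g(x')-f(x)|<6\delta.\tag{4}$$

### Step 2. Shrink the clusters of holes and choose a metric

The image of a long side may wind many times among the holes near a point of $Y$. We shrink these clusters so that the winding costs little length.

Let $\lambda\in(0,1)$. It will be taken small with all previous choices fixed, and the constants in $O(\lambda)$ may depend on those choices. Define a homeomorphism $\sigma$ of the plane as follows. On each $B(y,\eta/\theta)$ it is radial about $y$, and it acts on the radius by the piecewise linear function with
$$0\mapsto0,\qquad \eta\mapsto\lambda\eta,\qquad \eta/\theta\mapsto\eta/\theta.$$
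Elsewhere it is the identity. Then $\sigma$ is $(1-\theta)^{-1}$-Lipschitz, and on each $B(y,\eta)$ it is a homothety of ratio $\lambda$.

The map $H=\sigma\circ g\in\operatorname{Homeo}(R)$ sends $O_a$ onto the round disc
$$D_a=\overline B(c_a,\lambda\rho),\qquad c_a=\sigma(h(a)).$$

Fix a smooth convex function $\tau:\mathbb R\to[0,\infty)$ with $\tau'=-1$ on $(-\infty,0]$ and $\tau=0$ on $[\log2,\infty)$. Give $N=\mathbb R^2\setminus\{c_a:a\in V\}$ the metric $e^{\varphi(z)}|dz|$, where
$$\varphi(z)=\sum_{a\in V}\tau\Big(\log\frac{|z-c_a|}{\lambda\rho}\Big).$$
This metric has four properties.

- **(M1)** It is at least the Euclidean metric, and equals it outside the disjoint discs $B(c_a,2\lambda\rho)$. In particular, the straight lines containing the sides of $R$ are geodesics.
- **(M2)** On $D_a\setminus\{c_a\}$ it is a constant multiple of $|dz|/|z-c_a|$, a flat half-cylinder. So the metric is complete, and $\partial D_a$ is a closed geodesic of length $O(\lambda)$.
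- **(M3)** Its curvature $-e^{-2\varphi}\Delta\varphi$ is nonpositive, because $\tau''\ge0$.
- **(M4)** On $B(y,\eta)\setminus h(V)$, the function $\varphi\circ\sigma$ does not depend on $\lambda$. So $\sigma$ sends any fixed polygonal path in this set to a path of length $O(\lambda)$ in $N$.

Let $P:X\to N$ be the universal cover, with the lifted metric and orientation. It is a Hadamard surface.

### Step 3. Interpolate on the tiles

Identify a tile $T$ with $[0,1]^2$ by translating and rescaling the two coordinates. Lift $H|_T$ to a map $\Phi:T\to X$. This is an orientation-preserving embedding, because $H|_T$ is one.

The hypothesis of Lemma 3 holds. Indeed, $H$ sends each corner of $T$ to a circle $\partial D_a$ or to the straight line through a side of $R$. This geodesic misses $H(\operatorname{int}T)$. It contains the images of at most two corners, since a tile has at most two corners on any one hole or side of $R$. Its lift through the corresponding point $b_j$ is the required line $\Lambda_j$.

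Let $q$ be the map of Lemma 3, and put $v=P\circ q$ on $T$. Then $v$ is smooth with positive Jacobian on the closed tile.

On each side $e'$ of $T$, the map $v$ is the unique constant-speed geodesic of $N$ homotopic to $H|_{e'}$ with fixed endpoints. The definitions on adjacent tiles therefore agree. If $e'$ lies on a hole or on $\partial R$, then $H(e')$ is already a geodesic arc, and $v$ only reparametrises it. Hence $v=\mathrm{id}$ on $\partial R$, and $v$ maps $\partial O_a$ homeomorphically onto $\partial D_a$, preserving orientation.

### Step 4. Bound the derivatives

Let $e'$ be a long side running alongside the edge $e$. Cut $e'$ into $n$ equal parts. By (4), the resulting $n$ arcs of $g(e')$ have diameter less than $\eta/4+12\delta\le\eta/2$. Modify each arc, keeping its endpoints, as follows.

- If it lies in some $B(y,\eta)$, replace it by a homotopic polygonal path in $B(y,\eta)\setminus h(V)$.
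- Otherwise its convex hull misses every $B(y,\eta/2)$. Replace the arc by its chord.

By (3), neither operation changes the homotopy class in $\mathbb R^2\setminus h(V)$. The new path does not depend on $\lambda$, and by (4) its chords have total length at most $\ell(e)+12n\delta\le\ell(e)+\theta$.

Applying $\sigma$ gives a path homotopic to $H|_{e'}$ in $N$. By (3) and (M1), the images of the chords lie where the metric is Euclidean. By (M4), the other pieces have length $O(\lambda)$. Since $v|_{e'}$ minimises length in its homotopy class,
$$\operatorname{length}_N(v|_{e'})\le\frac{\ell(e)+\theta}{1-\theta}+O(\lambda).$$

For small $\lambda$, the speed of $v$ along the sides of tiles, measured in $N$, is therefore

- less than $\ell(e)+\varepsilon/2$ on a long side, by (2);
- less than $\varepsilon/2$ on a short side lying on a hole, by (M2);
- equal to $1$ on a short side lying on $\partial R$.

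Suppose that a tile $T$ meets the interior of a cell $C$, and consider the sides of $T$ parallel to the $x_i$-axis. If they are long, they run alongside edges of $C$. If one is short and lies on $\partial R$, then $C$ has a parallel edge on $\partial R$, so $L_i(C)\ge1$. In every case their speeds are at most $L_i(C)+\varepsilon/2$. Lemma 3 and (M1) now give the Euclidean bound
$$|\partial_iv|\le L_i(C)+\varepsilon/2\qquad\text{on }T.$$

### Step 5. Triangulate and fill the holes

Divide each tile into an $m\times m$ array of equal rectangles, and cut each of these along a diagonal. The subdivisions match along common sides. Let $w$ be the piecewise affine interpolant of $v$.

The partial derivatives of $w$ are difference quotients of $v$. They satisfy the bound of Step 4, and $Dw\to Dv$ uniformly on each tile as $m\to\infty$. So $\det Dw>0$ on all these triangles when $m$ is large.

The map $w$ sends $\partial O_a$ onto a counterclockwise polygon inscribed in $\partial D_a$. For $m\ge2$, each side of this polygon cuts off less than a semicircle. Put $w(a)=c_a$, and extend $w$ affinely over the triangles joining $a$ to the small segments of $\partial O_a$. These affine maps have positive determinant.

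On each such triangle, the derivative parallel to the side of $O_a$ has norm at most $\pi\lambda\rho/\kappa$, and the radial derivative has norm at most $\lambda\rho/\kappa$. The two directions make an angle of at least $\pi/4$. Hence $|Dw|=O(\lambda)$ on the holes, uniformly in $m$.

Choose $\lambda$ small and then $m$ large, and extend $w$ by the identity outside $R$. It is a positive map with the derivative bounds in (1). Finally, $|w(a)-f(a)|=|c_a-f(a)|<\eta<\varepsilon$ for $a\in V$. ∎

## 4. Two elementary lemmas

**Lemma 4** (smoothing). *Let $w$ be a positive map on $R$, and let $U\supset R$ be open. There are smooth diffeomorphisms $v_k$ of the plane, equal to the identity outside $U$, with $\|v_k-w\|_{W^{1,p}(\mathbb R^2)}\to0$.*

*Proof.* The map $w$ has degree one and all its determinants are positive. So every point off the images of the edges has exactly one preimage.

Near a vertex $a$ of the triangulation, write in complex notation
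$$w(a+e^{s+it})=w(a)+\exp\big(s+it+A(t)+iB(t)\big).$$
Here $A,B$ are real, continuous and piecewise smooth, and $A$ is $2\pi$-periodic. Positivity of the determinants gives $1+B'\ge c>0$. By the count of preimages, $w$ winds exactly once around $w(a)$, so $B$ is also $2\pi$-periodic.

Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $0$ near $-\infty$ and to $1$ on $[0,\infty)$. For very negative $s_0$, replace $A+iB$ by $\chi(s-s_0)(A+iB)$. As a map of $(s,t)$, the new exponent has Jacobian
$$1+\chi B'+O(\|\chi'\|_\infty),$$
which is bounded below by a positive constant if $\chi$ varies slowly enough. Fix such a $\chi$, and make this change at every vertex.

The resulting map $w^*$ has a Lipschitz bound independent of $s_0$, and it differs from $w$ only within distance $e^{s_0}$ of the vertices. Thus $w^*-w\to0$ in $W^{1,p}$ as $s_0\to-\infty$. It suffices to approximate $w^*$ for a fixed, very negative $s_0$.

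Now $w^*$ is a translation near each vertex. Elsewhere it is smooth with positive Jacobian up to the edges from either side. At a point of an edge, the two one-sided derivatives differ by a matrix of rank at most one. The determinant is therefore affine, hence positive, on the segment joining them.

So every point has a neighbourhood in which $Dw^*$ takes values in a compact convex set of matrices with positive determinant. By compactness, all sufficiently fine mollifications of $w^*$ with a radial kernel have positive Jacobian. They equal the identity outside a compact subset of $U$. Hence they are covering maps of the plane, and so diffeomorphisms. They converge to $w^*$ in $W^{1,p}$. ∎

**Lemma 5** (strong convergence). *Let $\Omega\subset\mathbb R^2$ be bounded and open, and let $F_k,F\in L^p(\Omega;\mathbb R^2)$. If $F_k\to F$ in distributions and $(|F_k|-|F|)^+\to0$ in $L^p$, then $F_k\to F$ in $L^p$.*

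*Proof.* Shorten $F_k$ to length $|F|$ wherever it is longer. This changes $F_k$ by $o(1)$ in $L^p$, so we may assume $|F_k|\le|F|$. With this domination, convergence in distributions implies weak convergence in $L^1$.

Let $\nu=F/|F|$, with $\nu=0$ where $F=0$. Then $|F_k-F|^2\le2|F|\,(F-F_k)\cdot\nu$. By the Cauchy–Schwarz inequality,
$$\|F_k-F\|_{L^1}^2\le2\|F\|_{L^1}\int_\Omega(F-F_k)\cdot\nu\longrightarrow0.$$
Since $|F_k-F|\le2|F|$, dominated convergence gives convergence in $L^p$. ∎

## 5. Proof that (c) implies (a)

Take the representative $u$ satisfying (N1)–(N3), and extend it by the identity outside $Q$. Almost every horizontal or vertical line misses $S$, and $u$ is continuous along every such line. Since $u\in W^{1,p}(Q)$, it is locally absolutely continuous along almost all of them. In particular, $u\in W^{1,p}_{\rm loc}(\mathbb R^2)$.

Let $r=1/k$. For $z\in(0,r)^2$, let $G_z$ be the infinite grid with vertices $z+r\mathbb Z^2$. Let $R$ be the union of the cells that meet $Q$. It is a square with $Q\subset\operatorname{int}R$ and $R\subset(-r,1+r)^2$, and its interior vertices lie in $Q$.

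For almost every $z$, the grid misses $S$, and on each edge $e$ parallel to the $x_i$-axis the path $u|_e$ has length $\int_e|\partial_iu|<\infty$. We consider only such $z$.

**Proposition 2 applies to $f=u|_{G_z\cap R}$.** We have $f(V)\subset Q\subset\operatorname{int}R$, so only the approximation by homeomorphisms needs proof.

Take $\psi$ from (N3) with $\Gamma=G_z\cap Q$. Extend it by the identity to a continuous injection of $G_z$. For each cell $C$, the set $\psi(G_z\setminus\partial C)$ is connected and unbounded, so it lies outside the Jordan curve $\psi(\partial C)$. The insides of these curves are therefore distinct components of $\mathbb R^2\setminus\psi(G_z)$.

Extend $\psi$ over each cell of $R$ by the Schoenflies theorem, and by the identity over the other cells. We obtain a continuous injection of the plane that is the identity outside $\operatorname{int}R$. It has degree one, so it is onto, and it restricts to an element of $\operatorname{Homeo}(R)$.

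**Choice of the grid.** Let $\Omega=(-1,2)^2$, and let $a_z(x)$ be the lower left corner of the cell containing $x$. For $F\in L^p_{\rm loc}$ and a probability measure $\mu$ on $[0,1]^2$, put
$$F_z(x)=\int F(a_z(x)+r\xi)\,d\mu(\xi).$$
For fixed $x$ and uniformly distributed $z$, the vector $x-a_z(x)$ is uniformly distributed in $(0,r)^2$. By Jensen's inequality and Fubini's theorem,
$$\frac1{r^2}\int_{(0,r)^2}\|F_z-F\|_{L^p(\Omega)}^p\,dz\le\sup_{|y|\le2r}\|F(\cdot+y)-F\|_{L^p(\Omega)}^p,$$
and the right side tends to $0$ with $r$.

Apply this to $F=u$ with $\mu$ the point mass at the origin. Apply it also to $F=|\partial_iu|$, $i=1,2$, with $\mu$ the length measure on either side of $[0,1]^2$ parallel to the $x_i$-axis. Adding the five estimates, we find $z=z_k$ such that
$$u\circ a_{z_k}\to u,\qquad L_i^k\to|\partial_iu|\qquad\text{in }L^p(\Omega).$$
Here $L_i^k$ is the function equal to $L_i(C)$ on each cell $C$ of $G_{z_k}$.

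**Convergence.** Let $w_k$ be given by Proposition 2 with $\varepsilon=r$. The bounds (1) hold trivially on the cells outside $R$. So, almost everywhere,
$$|\partial_iw_k|\le L_i^k+r,\qquad |w_k-u\circ a_{z_k}|\le r+r(L_1^k+L_2^k+2r).$$
The second bound gives $w_k\to u$ in $L^p(\Omega)$. The first bound and Lemma 5 then give $\partial_iw_k\to\partial_iu$ in $L^p(\Omega)$.

By Lemma 4, there are diffeomorphisms $v_k$ of the plane, equal to the identity outside $(-r,1+r)^2$, with $v_k\to u$ in $W^{1,p}(\Omega)$. Let $A_k$ be the dilation about the centre of $Q$ that maps $Q$ onto $[-r,1+r]^2$. Then
$$u_k=(A_k^{-1}\circ v_k\circ A_k)|_Q\in\mathcal D.$$
By continuity of dilations in $L^p$, we have $u_k\to u$ in $W^{1,p}(Q)$. ∎

## 6. The remaining assertions

Extend all maps by the identity outside $Q$. Each $v\in\mathcal D$ becomes a Lipschitz homeomorphism of the plane. Since $v$ is open, it maps any disc or rectangle into the convex hull of the image of its boundary. Thus $\operatorname{diam}v(B(x,r))\le\int_{\partial B(x,t)}|Dv|$ for almost every $t>r$. Averaging over $t\in(r,2r)$ gives
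$$\operatorname{diam}v(B(x,r))\le\frac1r\int_{B(x,2r)}|Dv|.\tag{5}$$

### (b) implies (c)

Let $u_k\in\mathcal D$ converge weakly to $u$. By the Rellich and Dunford–Pettis theorems, we may assume that $u_k\to u$ almost everywhere and that $|Du_k|\rightharpoonup g$ weakly in $L^1_{\rm loc}$. By the density estimate, the set
$$S=\Big\{x\in Q:\ \limsup_{r\to0}\frac1r\int_{B(x,2r)}g>0\Big\}$$
is $\mathcal H^1$-null. Choose the representative $u=\limsup_ku_k$, taken in each coordinate. It maps $Q$ into $Q$ and satisfies (N1).

Let $x\in Q\setminus S$ and $\varepsilon>0$. By (5), there is a disc $B$ centred at $x$ with $\operatorname{diam}u_k(B)<\varepsilon$ for all large $k$. The sequence converges at some point of $B$. Hence one closed axis-parallel square of side $4\varepsilon$ contains $u_k(B)$ for all large $k$, and so it also contains $u(B)$.

This proves (N2). It also gives $|u_k-u|<6\varepsilon$ on $B$ for large $k$. So $u_k\to u$ uniformly on every compact subset of $Q\setminus S$, and the maps $\psi=u_k|_\Gamma$ verify (N3).

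Since (a) trivially implies (b), the three conditions are equivalent.

### Equality of the closures

Suppose that $v_k$ lies in the strong closure of $\mathcal D$ and $v_k\rightharpoonup u$. Choose $u_k\in\mathcal D$ with $\|u_k-v_k\|_{W^{1,p}}<1/k$. Then $u$ satisfies (b), and hence (a). The strong closure is thus weakly sequentially closed. It is also contained in every weakly sequentially closed set containing $\mathcal D$, so the two closures coincide.

### Assertion (i)

Let $u_k\in\mathcal D$ converge strongly to $u$, with $p\le2$, and fix $\varepsilon>0$. For $r=1/m$, cover $Q$ by the discs $B(x,r)$ with $x\in Q\cap r\mathbb Z^2$. Call such a disc *bad* if $r^{-1}\int_{B(x,2r)}|Du|\ge\varepsilon$.

On any other disc $B$ of the cover, (5) gives $\operatorname{diam}u_k(B)<\varepsilon$ for large $k$. Together with convergence in $L^1$, this yields
$$\limsup_k\|u_k-u\|_{L^\infty(B)}\le2\varepsilon.$$

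Let $n_r$ be the number of bad discs, and let $E_r$ be the union of their doubles. Hölder's inequality and bounded overlap give
$$n_rr^{2-p}\le C\varepsilon^{-p}\int_{E_r}|Du|^p.$$
The right side is bounded, so $|E_r|\le4\pi n_rr^2=O(r^p)$. The right side therefore tends to zero, and $n_rr^{2-p}\to0$.

Now take $\varepsilon=2^{-j-2}$ and $r$ small, and let $K_j$ be the part of $Q$ covered by the closed bad discs. Taking $k=k_j$ large gives the two estimates in (i), after relabelling $u_{k_j}$ as $u_j$.

Subadditivity gives $\mathcal H_\infty^{2-p}(K)=0$, hence $\mathcal H^{2-p}(K)=0$. If $x\in Q\setminus K_j$, every limit point of the averages of $u$ over $B(x,t)\cap Q$, as $t\to0$, lies within $2^{-j}$ of $u_j(x)$. For $x\notin K$ this holds for all large $j$. So the precise representative exists at $x$ and equals $\lim_ju_j(x)$.

### Assertion (ii)

If $p\ge2$, apply the preceding argument with exponent $2$. Then $n_r\to0$, so there are no bad discs for small $r$. The convergence is uniform and $u$ is continuous.

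Finally, let $p$ be arbitrary and $u$ continuous. By convergence of traces, $u=\mathrm{id}$ on $\partial Q$. By Fubini's theorem, a subsequence of $(u_k)$ converges to $u$ in $W^{1,1}$, hence uniformly, on almost every horizontal and vertical segment across $Q$.

Cut $Q$ along finitely many such segments into rectangles $T$ with $\operatorname{diam}u(T)<\varepsilon$. Since $u_k(T)$ lies in the convex hull of $u_k(\partial T)$, we get
$$\limsup_k\|u_k-u\|_{L^\infty(Q)}\le\varepsilon.$$
As $\varepsilon$ is arbitrary, a further subsequence satisfies (ii). When $p\le2$, it also satisfies (i) with $K_j=\emptyset$. This completes the proof of Theorem 1. ∎
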